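\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsthm,amssymb,a4}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[unicode,psdextra]{hyperref}

\DeclareMathOperator*{\Res}{Res}
\allowdisplaybreaks[4]

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{facts}[lemma]{Facts}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Involution identity, symmetry and the residue theorem]{Symmetry
  of the solutions of the involution identity, from the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the theorem of Hock, Shadrin and Wulkenhaar
  that the differentials $\omega^{(0)}_n(z_1,\dots,z_n)$ determined by
  the involution identity are symmetric. By Lagrange inversion the
  identity is a change of variable, and symmetry then follows from one
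  application of the residue theorem. The identity between integer
  partitions on which the original proof rests is not needed; we prove
  it separately by a bijection.
\end{abstract}

\subjclass[2010]{05A17, 30D05, 32A20}
\keywords{Meromorphic differentials; Involution identity; Lagrange
  inversion; Residue theorem; Cycle lemma}

\maketitle

\section{Introduction}

Hock and Wulkenhaar \cite{HW} found that the genus-$0$ sector of the
quartic Kontsevich model is controlled by a single reflection formula,
which makes sense for the following general data:
\begin{itemize}
\item a holomorphic involution $\iota\neq\mathrm{id}$ of $\mathbb{P}^1$;
\item a non-constant rational function $x$ such that the zeros
  $\beta_i$ of $dx$ satisfy $\iota\beta_i\neq\beta_j$ for all $i,j$;
\item the function $y=-x\circ\iota$.
\end{itemize}
Meromorphic differentials $\omega^{(0)}_n$ on $(\mathbb{P}^1)^n$ are
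defined by
\begin{align}
  \omega^{(0)}_2(w,z)=B(w,z)-B(w,\iota z)\;,\qquad
  B(w,z)=\frac{dw\,dz}{(w-z)^2}\;,
  \label{om2}
\end{align}
and, for $I=\{u_1,\dots,u_m\}$ with $m\geq 2$, by the \emph{involution
identity}
\begin{align}
  &\omega^{(0)}_{|I|+1}(z,I)+\omega^{(0)}_{|I|+1}(\iota z,I)
  \label{inv}
  \\
  &=\sum_{s=2}^{|I|}\frac{1}{s}
  \sum_{\substack{I_1\sqcup\dots\sqcup I_s=I\\ I_1,\dots,I_s\neq\emptyset}}
  \Res_{q=z}\Big(\frac{dy(z)\,dx(q)}{(y(z)-y(q))^s}
  \prod_{j=1}^s\frac{\omega^{(0)}_{|I_j|+1}(q,I_j)}{dx(q)}\Big)\;,
  \nonumber
\end{align}
where the inner sum runs over tuples $(I_1,\dots,I_s)$. As in
\cite{HW,HSW}, the definition includes a normalisation which singles
out one solution:
\begin{itemize}
\item[(N)] For $|I|\geq2$, the form $z\mapsto\omega^{(0)}_{|I|+1}(z,I)$
  is holomorphic at all $u_k$, at all $\iota\beta_i$, and wherever the
  right-hand side of \eqref{inv} is holomorphic.
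\end{itemize}
These papers also assume that the ramification is simple and that no
$\iota\beta_i$ is a pole of $x$. We need neither assumption.

The first argument plays a special role in \eqref{inv}. Hock, Shadrin
and Wulkenhaar \cite{HSW} showed that this role disappears in the
solution, by reducing the question to an identity between integer
partitions. We give new proofs of both of their theorems.

Write $\mathsf{P}_p(n)$ for the set of partitions of $n$ with exactly
$p$ parts, where $\mathsf{P}_0(0)$ consists of the empty partition. Let
$\binom{\nu}{\mu,\rho_1,\dots,\rho_l}$ be the number of ways to
distribute the parts of $\nu$, regarded as distinguishable, into $l+1$
labelled boxes whose contents are $\mu,\rho_1,\dots,\rho_l$. This is
the product, over all part sizes, of the multinomial coefficients of
the multiplicities.

\begin{theorem}[{\cite[Thm.~1]{HSW}}]
\label{thm:partitions}
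Let $k,l\geq0$, $s\geq\max(k+l,1)$ and $\nu\in\mathsf{P}_s(2s-k-l)$. Then
\begin{align}
  s!=\sum_{\substack{p_0+\dots+p_l=s\\ p_0\geq k,\ p_1,\dots,p_l\geq1}}\;
  \sum_{\substack{\mu\in\mathsf{P}_{p_0}(2p_0-k)\\
      \rho_i\in\mathsf{P}_{p_i}(2p_i-1),\ 1\leq i\leq l}}
  \binom{\nu}{\mu,\rho_1,\dots,\rho_l}\,p_0!\prod_{i=1}^l(p_i-1)!\;.
  \label{partitions}
\end{align}
\end{theorem}

\begin{theorem}[{\cite[Thm.~2]{HSW}}]
\label{thm:symmetry}
For every $n\geq 2$, the differential $\omega^{(0)}_n(z_1,\dots,z_n)$
defined by \eqref{om2}, \eqref{inv} and \textup{(N)} is invariant under
all permutations of $z_1,\dots,z_n$.
\end{theorem}

The proof of Theorem~\ref{thm:symmetry} in \cite{HSW} is an induction
which compares principal parts at three kinds of poles. It uses the
residue recursion and the loop equations of \cite{HW}, and
Theorem~\ref{thm:partitions}. More recently Hock, Lindner and
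Wulkenhaar \cite{HLW} obtained, for $\iota z=-z$, a reflection formula
in all genera and recovered the recursion of \cite{HW}. This offers a
second route to symmetry in that setting, through equivariant
topological recursion and the universal $x$-$y$ duality.

Our proof uses none of these tools and computes no principal part at
$\beta_i$ or $\iota u_k$. We show that a certain $1$-form $f_1\,df_2$
has equal residues at $p$ and $\iota p$, for every $p$
(sec.~\ref{sec:residues}). By (N), in each pair $\{p,\iota p\}$ other
than those of $z_1$ and $z_2$ this form is holomorphic at one of the
two points. Hence only $z_1$, $z_2$ and their images contribute to the
residue theorem, which then is the desired symmetry
(sec.~\ref{sec:symmetry}). The two sections after that are not needed
for this argument: sec.~\ref{sec:existence} reproves that the
$\omega^{(0)}_n$ exist, and sec.~\ref{sec:counting} proves
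Theorem~\ref{thm:partitions}.

The ingredients are classical. The last step imitates Riemann's
reciprocity law for differentials of the second kind. Reading genus-$0$
differentials as Taylor coefficients of a deformed spectral curve is an
idea from topological recursion \cite{EO}, and its relation to the
residue pairing is developed in \cite{KS,CNST}. Lagrange inversion is
closely tied to the invariance of residues \cite{Ges} and has been used
for $x$-$y$ and symplectic duality in \cite{Hoc,BDKS}. The bijection in
sec.~\ref{sec:counting} combines the cycle lemma \cite{DM} with the
first-passage decomposition of a walk, as in \cite{Ran}.

\section{Preliminaries}

We take the following from complex analysis.

\begin{facts}
\label{facts}
\begin{enumerate}
\item The residues of a rational $1$-form on $\mathbb{P}^1$ sum to
  zero. The form is exact if and only if all of them vanish, and it is
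  zero if it has no pole.
\item \emph{Lagrange's theorem} \cite[\S7.32]{WW}. Let $w$ and $F$ be
  holomorphic on a closed disc of radius $r$ about $\eta_0$, with
  $|w|<r$ on its boundary. Then $\eta+w(\eta)=\eta_0$ has exactly one
  solution $\eta$ in the disc, and
  \[
    F(\eta)=F(\eta_0)+\sum_{s=1}^\infty\frac{(-1)^s}{s!}
    \big(w^sF'\big)^{(s-1)}(\eta_0)\;.
  \]
\end{enumerate}
\end{facts}

It suffices to work with \emph{generic} sets $I$, by which we mean that
the points $u,\iota u$ with $u\in I$ are pairwise distinct, finite and
different from all $\beta_i$. Then
\[
  P_I:=\{\beta_i\}_i\cup\iota I\qquad\text{satisfies}\qquad
  P_I\cap\iota P_I=\emptyset\;.
\]
We denote by $\omega_I$ the $1$-form
$\omega^{(0)}_{|I|+1}(z,I)/\prod_{u\in I}du$ in $z$, and we put
$\partial h:=dh/dy$. Since $B$ is M\"obius invariant, \eqref{om2} reads
\begin{align}
  \omega_{\{u\}}=\frac{dz}{(z-u)^2}-\iota^*\frac{dz}{(z-u)^2}\;.
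  \label{om-u}
\end{align}
This form is exact and odd under $\iota$. Let $R_I$ be the right-hand
side of \eqref{inv}, also divided by $\prod_{u\in I}du$. Evaluating the
residue in the local coordinate $y$, as in \cite{HW}, turns \eqref{inv}
into
\begin{align}
  \iota^*\omega_I=\sum_{s=1}^{|I|}\frac{(-1)^s}{s!}
  \sum_{\substack{I_1\sqcup\dots\sqcup I_s=I\\ I_1,\dots,I_s\neq\emptyset}}
  \partial^{s-1}\Big(\frac{\omega_{I_1}}{dy}
  \prod_{j=2}^s\frac{\omega_{I_j}}{dx}\Big)\,dy\;.
  \label{inv-d}
\end{align}
Here the term $s=1$ is $-\omega_I$ and the terms $s\geq2$ add up to
$R_I$. By \eqref{om-u}, equation \eqref{inv-d} also holds for $|I|=1$.

\begin{lemma}
\label{lem:poles}
Let $|I|\geq2$. Then $R_I$ is exact and holomorphic outside
$P_I\cup\iota P_I$. The form $\omega_I$ is exact and holomorphic
outside $P_I$, and on $P_I$ it has the same principal parts as $R_I$.
\end{lemma}

\begin{proof}
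Every term of $R_I$ has the form
$\partial^{s-1}h\,dy=d(\partial^{s-2}h)$, so $R_I$ is exact. The vector
fields $1/dx$ and $1/dy$ have poles only at the $\beta_i$ and the
$\iota\beta_i$, respectively. By \eqref{om-u} and induction on $|I|$,
the $\omega_{I_j}$ in $R_I$ are holomorphic outside $P_I\cup\iota P_I$.
Hence so is $R_I$, and (N) confines the poles of $\omega_I$ to $P_I$.
Therefore $R_I-\omega_I=\iota^*\omega_I$ is holomorphic on $P_I$. In
particular $\omega_I$ has no residues.
\end{proof}

Thus $R_I$ determines $\omega_I$, and inductively neither depends on
the order of the elements of $I$. So $\omega^{(0)}_n$ is symmetric in
its last $n-1$ arguments, and it remains to exchange the first two.

\section{The residues at $z=p$ and $z=\iota p$}
\label{sec:residues}

Let $t=(t_1,\dots,t_m)$ be auxiliary variables and let
$W\in\mathbb{C}(z)[t]$ vanish at $t=0$. For $f\in\mathbb{C}(z)[t]$
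define the formal power series in $t$
\begin{align}
  Lf:=f+\sum_{s=1}^\infty\frac{(-1)^s}{s!}\,
  \partial^{s-1}\big(W^s\,\partial f\big)\;.
  \label{L}
\end{align}
The operations $d$, $\partial$ and $\Res$ act on the variable $z$,
coefficient by coefficient.

\begin{lemma}
\label{lem:L}
For all $f,g\in\mathbb{C}(z)[t]$ and $p\in\mathbb{P}^1$ one has
\[
  \Res_{z=p}\,Lf\;d(Lg)=\Res_{z=p}\,f\,dg\;.
\]
\end{lemma}

\begin{proof}
Choose a closed disc about $p$ which, apart from $p$, contains no zero
or pole of $dy$ and no pole of a coefficient of $W$, $f$ or $g$. Let
$C$ be its boundary. For $z$ near $C$ and small $t\in\mathbb{C}^m$, the
implicit function theorem gives a holomorphic solution $\phi_t(z)$ of
\begin{align}
  (y+W)(\phi_t(z))=y(z)\;,\qquad \phi_0(z)=z\;.
  \label{phi}
\end{align}
By Lagrange's theorem in the local coordinate $y$, the series $Lf$ is
the Taylor series in $t$ of $f\circ\phi_t$, and likewise for $g$. So
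the left-hand side of the assertion is the Taylor series of
\[
  \frac{1}{2\pi\mathrm{i}}\oint_C\phi_t^*(f\,dg)
  =\frac{1}{2\pi\mathrm{i}}\oint_{\phi_t(C)}f\,dg
  =\Res_{z=p}f\,dg\;.
\]
The last equality holds because $\phi_t(C)$ is a small deformation of
$C$.
\end{proof}

Now fix $I=\{u_1,\dots,u_m\}$, $m\geq0$, and two further points
$z_1,z_2$ such that $I\cup\{z_1,z_2\}$ is generic. Put
$t^J=\prod_{u_k\in J}t_k$ for $J\subseteq I$, and write $\equiv$ for
equality modulo $t_1^2,\dots,t_m^2$. Define $W$, and choose
$f_1,f_2\in\mathbb{C}(z)[t]$, by
\begin{align}
  W=\sum_{\emptyset\neq J\subseteq I}t^J\,\frac{\omega_J}{dx}\;,\qquad
  df_c=\sum_{J\subseteq I}t^J\,\omega_{J\cup\{z_c\}}\quad(c=1,2)\;.
  \label{Wf}
\end{align}
The primitives exist by \eqref{om-u} and Lemma~\ref{lem:poles}.

\begin{lemma}
\label{lem:pair}
For every $p\in\mathbb{P}^1$ one has\/
$\displaystyle\Res_{z=\iota p}f_1\,df_2\equiv\Res_{z=p}f_1\,df_2$.
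\end{lemma}

\begin{proof}
Apply \eqref{inv-d} to $J\cup\{z_c\}$. The function in brackets is
symmetric in the $s$ blocks, so we may require $z_c$ to lie in the
first block if we multiply by $s$. After the shift $s\mapsto s+1$ this
gives
\[
  \iota^*\omega_{J\cup\{z_c\}}
  =-\sum_{s\geq0}\frac{(-1)^s}{s!}
  \sum_{\substack{J_0\sqcup\dots\sqcup J_s=J\\ J_1,\dots,J_s\neq\emptyset}}
  \partial^{s}\Big(\frac{\omega_{J_0\cup\{z_c\}}}{dy}
  \prod_{j=1}^s\frac{\omega_{J_j}}{dx}\Big)\,dy\;.
\]
The right-hand side is the coefficient of $t^J$ in
\[
  -\sum_{s\geq0}\frac{(-1)^s}{s!}\,
  \partial^s\big(W^s\,\partial f_c\big)\,dy=-d(Lf_c)\;.
\]
Hence $f_c\circ\iota\equiv-Lf_c+\gamma_c$ with $\gamma_c$ independent
of $z$. The constant $\gamma_1$ only adds an exact form to
$\iota^*(f_1\,df_2)$, so Lemma~\ref{lem:L} yields
\[
  \Res_{z=\iota p}f_1\,df_2=\Res_{z=p}\iota^*(f_1\,df_2)
  \equiv\Res_{z=p}Lf_1\,d(Lf_2)=\Res_{z=p}f_1\,df_2\;.\qedhere
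\]
\end{proof}

\section{The poles at $z=z_1$ and $z=z_2$}
\label{sec:symmetry}

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}]
Let $P=P_{I\cup\{z_1,z_2\}}$. By \eqref{om-u} and
Lemma~\ref{lem:poles}, the function
\[
  f_c(z)+\frac{1}{z-z_c}
\]
has poles only in $P$. The points $z_1,z_2$ lie in $\iota P$, which is
disjoint from $P$. Thus all poles of $f_1\,df_2$ lie in
$P\sqcup\iota P$, and the only ones in $\iota P$ are $z_1$ and $z_2$.
The residue theorem and Lemma~\ref{lem:pair} give
\[
  0=\sum_{p\in P\sqcup\iota P}\Res_{z=p}f_1\,df_2
  \equiv2\sum_{p\in\iota P}\Res_{z=p}f_1\,df_2
  =2\big(-f_2'(z_1)+f_1'(z_2)\big)\;.
\]
By \eqref{Wf}, the coefficient of $t^I$ in this relation says that
\[
  \omega^{(0)}_{|I|+2}(z_1,z_2,I)=\omega^{(0)}_{|I|+2}(z_2,z_1,I)
\]
at generic points, hence identically. Together with the symmetry in all
arguments but the first, this proves the theorem.
\end{proof}

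\section{Existence of the differentials}
\label{sec:existence}

Theorem~\ref{thm:symmetry} presupposes that \eqref{inv} can be solved.
This was proved in \cite{HW} under the two additional assumptions
mentioned in the Introduction. The map \eqref{phi} gives a direct proof
without them.

\begin{proposition}
The conditions \eqref{om2}, \eqref{inv} and \textup{(N)} have exactly
one solution.
\end{proposition}

\begin{proof}
Uniqueness was noted after Lemma~\ref{lem:poles}. Let $|I|\geq2$ and
suppose that $\omega_J$ has been constructed for all non-empty
$J\subsetneq I$. We first show that $\iota^*R_I=R_I$.

Define $W$ by \eqref{Wf} with the term $J=I$ omitted, and let $Y=y+W$.
By \eqref{inv-d} and \eqref{L},
\[
  (Lx-x)\,dy\equiv\iota^*(W\,dx)+t^IR_I\;.
\]
With $x=-y\circ\iota$ and $\iota^*dx=-dy$ this becomes
$Lx\equiv-Y\circ\iota+t^IR_I/dy$. Near a generic point, $Lx$ is the
Taylor series of $x\circ\phi_t$, and $Y\circ\phi_t=y$. Hence
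$\kappa:=\phi_t\circ\iota$ satisfies
\begin{align}
  x\circ\kappa\equiv-Y-t^I\,\frac{\iota^*R_I}{dx}\;,\qquad
  Y\circ\kappa=-x\;.
  \label{kappa}
\end{align}
We apply \eqref{kappa} twice. Since $t^It_k\equiv0$, we may set $t=0$,
and so $\kappa=\iota$, in any term multiplied by $t^I$. This gives
\[
  x\circ\kappa\circ\kappa\equiv x+t^I\,\frac{R_I}{dy}\;,\qquad
  Y\circ\kappa\circ\kappa\equiv Y+t^I\,\frac{\iota^*R_I}{dx}\;.
\]
The map $\kappa\circ\kappa$ is the identity at $t=0$, and by the first
relation it shifts the local coordinate $x$ by $t^IR_I/dy$. It
therefore shifts $Y$ by $t^I\frac{dy}{dx}\frac{R_I}{dy}=t^IR_I/dx$.
Comparison with the second relation gives $\iota^*R_I=R_I$.

The first assertion of Lemma~\ref{lem:poles} involves only the
$\omega_J$ with $J\subsetneq I$, so $R_I$ is exact with poles in
$P_I\cup\iota P_I$. Let $\omega_I$ be the form which has the principal
parts of $R_I$ on $P_I$ and no other poles. It is rational in $z$ and
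the $u_k$ and satisfies (N). The form $\omega_I+\iota^*\omega_I-R_I$ is
holomorphic outside $\iota P_I$ and invariant under $\iota$. So it has
no poles and vanishes, which is \eqref{inv}.
\end{proof}

\section{Counting argument}
\label{sec:counting}

\begin{proof}[Proof of Theorem~\ref{thm:partitions}]
Attach to the parts $\nu_1,\dots,\nu_s$ of $\nu$ the steps
$e_j=\nu_j-2\geq-1$, whose sum is $-k-l$. By the definition of the
multinomial coefficient, the right-hand side of \eqref{partitions}
equals
\begin{align}
  \sum_{A_0\sqcup\dots\sqcup A_l=\{1,\dots,s\}}
  |A_0|!\,\prod_{i=1}^l(|A_i|-1)!\;,
  \label{blocks}
\end{align}
where the steps in $A_0$ must sum to $-k$ and those in each other $A_i$
to $-1$. The bounds $|A_0|\geq k$ and $|A_i|\geq1$ then hold
automatically.

For $i\geq1$, call an ordering of $A_i$ \emph{good} if all partial sums
of its steps, except the last, are non-negative. Take any ordering,
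with partial sums $S_1,\dots,S_p=-1$. Its cyclic rotation ending at
position $j$ is good if and only if $S_h\geq S_j$ for $h>j$ and
$S_h-1\geq S_j$ for $h<j$. This says that $j$ is the first position
where the minimum is attained. So exactly one rotation is good (the
cycle lemma), and $A_i$ has $(|A_i|-1)!$ good orderings.

Consequently \eqref{blocks} counts the lists made of good orderings of
$A_1,\dots,A_l$, followed by an arbitrary ordering of $A_0$. Each of
the $s!$ orderings of $\{1,\dots,s\}$ arises in exactly one way. Indeed,
its walk of partial sums goes from $0$ to $-k-l$ and never descends by
more than $1$ in a step. It therefore visits $-1,\dots,-l$, and the
blocks $A_1,\dots,A_l$ are good precisely when they end at the first
visits to these levels.
\end{proof}

\begin{example}
For $k=0$, $l=2$ and $\nu=(3,1,1,1)$ the steps are $+1,-1,-1,-1$.
According as $+1$ comes first, second or later, $(p_0,p_1,p_2)$ is
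$(0,3,1)$, $(0,1,3)$ or $(2,1,1)$. This explains the decomposition
$4!=6+6+12$ computed in \cite{HSW}.
\end{example}

\section{Outlook}

Once the term $J=I$ is restored in $W$, equation \eqref{kappa} becomes
$x\circ\kappa\equiv-Y$ and $Y\circ\kappa=-x$. The involution identity
thus states that the deformed curve $(x,y+W)$ keeps the reflection
symmetry of $(x,y)$. Our argument is confined to genus $0$. It would be
interesting to know whether the reflection formula of \cite{HLW} admits
a similar treatment in higher genus, where poles at the fixed points of
$\iota$ have to be taken into account.

\end{document}
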